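\documentclass[11pt]{article}
\usepackage{bm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{When is the phase of a massive particle in curved spacetime exactly classical?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the leading WKB wave function of a massive particle, with phase $\int p_\nu\,dx^\nu/\hbar$, solves its wave equation exactly. In the Schwarzschild field we settle the question for spin $0,1/2,1$ and for every solution of the Hamilton-Jacobi equation, with no symmetry imposed on the phase or the amplitude. There are no exact waves of spin $0$ or spin $1$, even locally. For spin $1/2$ they exist only for radial motion at the escape velocity. We find all of them and show that none can surround the central mass. This corrects a claim of Alsing, Evans and Nandi. We then allow an arbitrary vacuum metric, with any cosmological constant, and take the phase to be the action measured from an emission event. Exact Dirac waves leave a dense set of events if and only if the metric is, locally on a dense open set, of constant curvature, a Nariai or anti-Nariai product, or a plane wave.
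\end{abstract}

\section{Introduction}

The phase accumulated by a particle in a gravitational field enters the analysis of matter wave interferometers and of neutrino flavor oscillations. It is usually computed from the prescription of Stodolsky \cite{Sto},
\begin{equation}\label{ansatz}
\psi=a\,e^{-iS/\hbar},\qquad S=\int p_\nu\,dx^\nu=m\tau ,
\end{equation}
where $\tau$ is proper time along a family of geodesics. This is the leading term of a WKB expansion. For the Dirac equation that expansion has been studied by Audretsch \cite{Aud}, R\"udiger \cite{Rud}, and Oancea and Kumar \cite{OK}.

Alsing, Evans and Nandi \cite{AEN} asked whether Eq.~(\ref{ansatz}) can be \textit{exact}. For static metrics in isotropic coordinates they concluded that it is exact for spin $1/2$, because the Dirac equation is of first order, and only approximate for spin $0$ and $1$. Their spin $1/2$ argument has a gap, which we describe in Section~\ref{comment}.

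Other work bears on the same question. A scalar wave is exactly semiclassical when its quantum potential vanishes. Mostafazadeh \cite{Mos} used this condition to construct external potentials that admit such waves, and Hojman and Asenjo \cite{HA} discussed it in curved spacetime. It is also at issue in the recent exchange between Lohmiller and Slotine \cite{LS} and Vattay \cite{Vat}. Exact waves are known in gravitational plane waves \cite{Gib,War}, and the massless problem goes back to Friedlander \cite{Fri} and Robinson \cite{Rob}. For massive particles these works give criteria and examples. We know of no classification of the exact waves in a black hole field, or of the vacuum metrics that carry them.

In this paper we prove two such classifications. Theorem~\ref{T1} lists all exact waves of spin $0,1/2,1$ in the Schwarzschild exterior, for all phases. Only spin $1/2$ occurs, and only when $\tau$ is a Painlev\'e-Gullstrand time. Theorem~\ref{T2} treats the Dirac wave emitted from an event of an arbitrary Einstein spacetime. It gives a curvature condition at that event, which fails everywhere outside a Kerr black hole, and it lists the metrics in which exact waves leave a dense set of events.

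Two earlier ideas guide the proofs. Continuing a trajectory around closed complex paths is the method of Ziglin \cite{Zig}, which Morales-Ruiz \cite{Mor} connected with the semiclassical propagator. Extracting curvature conditions from an expansion about an event is the method by which McLenaghan \cite{McL} showed that Huygens' principle singles out the plane waves among curved vacuum metrics.

In Section~\ref{s2} we reduce exactness to equations on the space of rays. In Section~\ref{s3} we solve them in the Schwarzschild metric for phases of fixed energy and angular momentum. In Section~\ref{s4} we reduce an arbitrary phase to that case. In Section~\ref{s5} we treat emission from an event, and in Section~\ref{s6} we discuss the results. Two proofs are placed in the appendices.

\section{Exact waves in curved spacetime}\label{s2}

We use geometric units and signature $(+,-,-,-)$, and write $\mu=m/\hbar>0$. All metrics and fields are smooth. A \textit{phase} is a real function $\tau$ whose gradient $u=\nabla\tau$ is a future directed unit vector. The integral curves of $u$ are geodesics, which we call \textit{rays}. An \textit{exact wave} is a phase together with an amplitude $a$, independent of $\mu$ and vanishing on no open set, such that $\psi=ae^{-i\mu\tau}$ solves the wave equation for every $\mu$.

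\subsection{The transport equation}

Label the rays by $y=(y^1,y^2,y^3)$. The metric takes the Gaussian form
\begin{equation}
ds^2=d\tau^2-q_{jl}\,dy^jdy^l,\qquad J=\sqrt{\det q},\qquad \Box\tau=\partial_\tau\ln J .
\end{equation}
Let $e_k=e_k^j\,\partial_j$, $k=1,2,3$, be an orthonormal triad tangent to the wave fronts and parallel along the rays. For each spin we shall meet the equation
\begin{equation}\label{transport}
2\nabla_ua+(\Box\tau)\,a=0 .
\end{equation}
It says that the components of $a$ in the frame $(u,e_k)$ have the form
\begin{equation}\label{amp}
a=J^{-1/2}f(y).
\end{equation}
Since $\nabla\cdot e_k=J^{-1}\partial_j(Je_k^j)$, we have
\begin{equation}\label{Lk}
\left(e_k+\tfrac12\nabla\cdot e_k\right)J^{-1/2}f=J^{-1/2}L_kf,\qquad
L_k\equiv e_k^j\,\partial_j+\tfrac12\,(\partial_je_k^j).
\end{equation}
The derivatives $\partial_j$ are taken at fixed $\tau$.

\subsection{Spin 0 field}

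In vacuum the Klein-Gordon equation is $(\Box+\mu^2)\psi=0$ for any curvature coupling. Substitution gives $\Box a=i\mu\,[2\nabla_ua+(\Box\tau)a]$. The wave is therefore exact if and only if Eq.~(\ref{amp}) holds and
\begin{equation}\label{KG}
\Box a=0 .
\end{equation}
If $a$ is real, a single value of $\mu$ already implies both conditions.

\subsection{Spin 1/2 field}

The Dirac equation $(i\gamma^\nu\nabla_\nu-\mu)\psi=0$ splits into
\begin{equation}\label{split}
\gamma^\nu u_\nu\,a=a,\qquad \gamma^\nu\nabla_\nu a=0 .
\end{equation}
If a solution for a single value of $\mu$ obeys the first, algebraic, condition, then it obeys the second. Our results therefore also apply at fixed $\hbar$ to every solution whose spinor is pointwise that of a free particle with the classical momentum. This is the property sought in \cite{AEN}.

Use the frame $(u,e_k)$ and the standard representation of the Dirac matrices. The first condition says that $a$ has only upper components. The Dirac operator is
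\[
\gamma^0\left(\partial_\tau+\tfrac12\Box\tau\right)+\gamma^k\left(e_k+\tfrac12\nabla\cdot e_k\right)
\]
plus a term containing the totally antisymmetric part of the spin connection. That part has no time component, because the triad is parallel along $u$ and $\nabla u$ is symmetric. The upper half of the second condition is then Eq.~(\ref{transport}), so Eq.~(\ref{amp}) holds with a two-spinor $f$. The lower half is
\begin{equation}\label{Dirac}
\sigma^kL_kf+iWf=0\qquad\mbox{for all }\tau .
\end{equation}
Here $W$ is a fixed real multiple of $\sum_k\omega^k\wedge d\omega^k/(\omega^1\wedge\omega^2\wedge\omega^3)$, where $\omega^k$ is the coframe dual to $e_k$ on the wave front. We shall not need the multiple. Eq.~(\ref{Dirac}) is necessary and sufficient for exactness. It is overdetermined, since its coefficients depend on $\tau$ and $f$ does not.

\subsection{Massive spin 1 field}

In vacuum the Proca equation is equivalent to $\nabla\cdot\psi=0$ and $(\Box+\mu^2)\psi=0$. Exactness means that $u\cdot a=0$, $\nabla\cdot a=0$, $\Box a=0$ and Eq.~(\ref{transport}) hold. Equivalently, $a=J^{-1/2}f^k(y)\,e_k$ with
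\begin{equation}\label{Proca}
L_kf^k=0,\qquad \nabla^\nu(\nabla_\nu a_\rho-\nabla_\rho a_\nu)=0 .
\end{equation}
In particular the amplitude is a Maxwell potential.

\subsection{Comment on the solution of Alsing, Evans and Nandi}\label{comment}

The amplitude in Section 4 of \cite{AEN} is a scalar function times a spinor $A$ that is constant in the static frame. The first of Eqs.~(\ref{split}) is then checked by computing a determinant. A vanishing determinant gives a null vector at each point, but it does not give the same one at all points. In fact $\gamma^\nu u_\nu A=A$ implies $u^\nu=\bar A\gamma^\nu A/\bar AA$. A constant $A$ thus requires a constant locally measured energy, which is impossible for $m>0$ unless $g_{00}$ is constant. We must allow $A$ to vary, and this leads to Eq.~(\ref{Dirac}).

\section{Plane wave-like phases in the Schwarzschild metric}\label{s3}

\subsection{The rays and the parallel triad}

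Let $ds^2=F\,dt^2-dr^2/F-r^2d\Omega^2$, with $F=1-2M/r$, $M>0$ and $r>2M$. Each ray has a conserved energy $E>0$ and total angular momentum $\ell\ge0$ per unit mass. Its radial velocity $v=dr/d\tau$ satisfies
\begin{equation}\label{v}
v^2=E^2-F\lambda^2/r^2,\qquad \lambda\equiv\sqrt{r^2+\ell^2}.
\end{equation}
We introduce the integrals, taken from a reference radius $r_0$,
\begin{equation}\label{ints}
T=\int\frac{E\,dr}{Fv},\qquad \Theta=\int\frac{\ell\,dr}{r^2v},\qquad \chi=\int\frac{E\ell\,dr}{\lambda^2v}.
\end{equation}

In this section $E$ and $\ell$ are the same on all rays, and we work on a small open set where $v\neq0$. The phase is
\begin{equation}\label{sep}
\tau=Et-\ell\,\theta-\int\frac{v\,dr}{F},
\end{equation}
where $\theta$ is any function on the unit sphere with unit gradient. We can choose a second angle $\varphi$ so that $d\Omega^2=d\theta^2+B^2d\varphi^2$. Unit curvature gives $\partial_\theta^2B=-B$, and after relabeling $\varphi$,
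\begin{equation}
B=\sin\bigl(\theta-\beta(\varphi)\bigr).
\end{equation}
For $\ell=0$ we take ordinary polar angles, with $\beta=0$.

As ray labels we use $y^1=t-T$, $y^2=\theta-\Theta$ and $y^3=\varphi$. Then $\tau=Ey^1-\ell y^2+\int dr/v$, so that at fixed $\tau$
\begin{equation}\label{dr}
\partial_1r=-Ev,\qquad \partial_2r=\ell v,\qquad \partial_3r=0 .
\end{equation}
A parallel triad was found by Marck \cite{Mar}. It is $e_1+ie_2=e^{i\chi}(\tilde e_1+i\tilde e_2)$ and $e_3=(rB)^{-1}\partial_\varphi$, where
\begin{equation}\label{Marck}
\tilde e_1=\frac r\lambda\left(\frac vF\,\partial_t+E\,\partial_r\right),\qquad
\tilde e_2=\frac\ell\lambda\left(\frac EF\,\partial_t+v\,\partial_r\right)+\frac{\lambda}{r^2}\,\partial_\theta .
\end{equation}
Applying these vectors to the $y^j$ and using Eq.~(\ref{dr}), we obtain $J=r^2|vB|$ and
\begin{eqnarray}
L_1\pm iL_2&=&e^{\pm i\chi}\left[-\frac{\lambda}{rv}\,\partial_1+\frac1\lambda\left(\pm i-\frac{E\ell}{rv}\right)\partial_2\right]
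+\frac v2\,\frac{d}{dr}\left[\frac{e^{\pm i\chi}}{\lambda}\left(\frac{Er}{v}\pm i\ell\right)\right],\qquad\label{L12}\\
L_3&=&\frac1{rB}\,\partial_3+\frac{\beta'\cos(\theta-\beta)}{2rB^2}.\label{L3}
\end{eqnarray}
The forms $\omega^1,\omega^2$ involve only $y^1,y^2$, and $\omega^3=rB\,dy^3$. Hence $W=0$.

On a fixed ray, $f$, $\beta$ and their derivatives are constants. Each exactness condition is then an identity between analytic functions of $r$, and it persists under continuation to complex $r$. We use the continuation only as a device for testing these identities. The amplitude need not be analytic, and the wave need not exist outside its original domain.

\subsection{Estimation of terms near $r=0$}

Fix a path in the complex plane from $r_0$ to $r=0$ that avoids the singular points of Eq.~(\ref{ints}). Near its end $v\sim r^{-3/2}$ if $\ell>0$, and $v\sim r^{-1/2}$ if $\ell=0$. The three integrals converge there. We consider only the dense set of rays on which the limit of $B$ is nonzero.

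The second order operators we need are
\begin{equation}\label{ops}
\Box=\frac{\partial_t^2}{F}-\frac1{r^2}\,\partial_r\,r^2F\,\partial_r-\frac{\nabla_S^2}{r^2},\qquad
{\cal M}=\frac{\partial_t^2}{F}-\partial_r\,F\,\partial_r+\frac{{\cal A}}{r^2},
\end{equation}
where $\nabla_S^2$ is the Laplacian of the unit sphere and ${\cal A}$ is an angular operator independent of $r$. Maxwell's equations have two standard consequences of the form ${\cal M}\alpha=0$. One holds for $\alpha=r^2(\partial_ra_t-\partial_ta_r)$. The other holds for the angular one-form $\alpha=a_\theta\,d\theta+a_\varphi\,d\varphi$ whenever $a_t=a_r=0$.

Let $\alpha=\rho(r)N$, where $\rho$ is an algebraic function with $\rho\sim r^p$, and $N$ is a component of $f$ times a power of $B$. At fixed $t,\theta,\varphi$, the derivative $\partial_r$ acts on $f$ as $-T'\partial_1-\Theta'\partial_2$. Therefore $\partial_rN=O(r^{-1/2})$ and $\partial_r^2N=O(r^{-3/2})$, while the time and angular derivatives of $N$ stay bounded. With $F\sim-2M/r$ we find
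\begin{equation}\label{ind}
\Box\alpha=\frac{2M\rho}{r^3}\left[p^2N+O(r^{1/2})\right],\qquad
{\cal M}\alpha=\frac{2M\rho}{r^3}\left[p(p-2)N+O(r^{1/2})\right].
\end{equation}

Two cases are settled at once. For spin $0$ we have $\rho=(r^2v)^{-1/2}$, so $p=-1/4$ or $-3/4$, and Eq.~(\ref{KG}) forces $f=0$. For a spin $1$ amplitude with $a_t=a_r=0$ we have $\rho=v^{-1/2}$, so $p=3/4$ or $1/4$, and again $f=0$.

\subsection{Nonradial rays}

Let $\ell>0$. The function $\xi=1/r$ obeys
\begin{equation}\label{Q}
\left(\frac{d\xi}{d\Theta}\right)^2=Q(\xi)\equiv2M\xi^3-\xi^2+\frac{2M\xi+E^2-1}{\ell^2}.
\end{equation}
It is therefore a nonconstant meromorphic function on the whole $\Theta$ plane, either elliptic or a degeneration of an elliptic function. The values of $\Theta$ at which $r=0,\infty,\pm i\ell$ or $v=0$ form a discrete set. On a dense set of rays, the zero $\Theta=\beta-y^2$ of $B$ lies outside this set. At that zero $L_1$ and $L_2$ are regular, and only the last term of Eq.~(\ref{L3}) can have a double pole. We conclude that $\beta'f=0$ for spin $1/2$ and $\beta'f^3=0$ for spin $1$. In both cases $L_3$ may be replaced by $(rB)^{-1}\partial_3$.

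Now approach $r=0$. By a constant, possibly complex, rotation about $e_3$ we may suppose that $\chi$ vanishes there. With $c^2=2M\ell^2$ we have
\[
v=c\,r^{-3/2}\bigl(1+O(r)\bigr),\qquad \chi=\frac{2E}{5\ell c}\,r^{5/2}\bigl(1+O(r)\bigr).
\]
The last bracket in Eq.~(\ref{L12}) equals $\pm i\,[1-r^2/(2\ell^2)]+3Er^{5/2}/(5\ell c)+O(r^{7/2})$. Hence
\begin{equation}
L_1=\frac{3E}{4\ell}+O(r^{1/2}),\qquad
L_2=-\frac{c}{2\ell^2}\,r^{-1/2}+\frac1\ell\,\partial_2+O(r^{1/2}).
\end{equation}

For spin $1/2$, the order $r^{-1}$ of Eq.~(\ref{Dirac}) gives $\partial_3f=0$. The order $r^{-1/2}$ then gives $f=0$.

For spin $1$, the same two orders of $L_kf^k=0$ give $\partial_3f^3=0$ and $f^2=0$. These hold on a dense set of rays, and so on all of them. The order $r^0$ now gives $f^1=0$. The remaining amplitude has $a_t=a_r=0$, and we have shown that it must vanish.

There is thus no exact wave of spin $0$, $1/2$ or $1$ with constant $E$ and constant $\ell>0$.

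\subsection{Radial rays}

Let $\ell=0$. For spin $1$, the one-form obtained by lowering the index of $e_1$ is $v\,dy^1$. The quantity $r^2(\partial_ra_t-\partial_ta_r)$ therefore has the form $\rho N$, with $N=B^{-1/2}f^1$ and $\rho\propto r^2\,(v^{1/2}/r)'\sim r^{-1/4}$. Eq.~(\ref{ind}) gives $f^1=0$. Then $a_t=a_r=0$, and the amplitude vanishes.

For spin $1/2$ we have $L_1=-v^{-1}\partial_1+EM/(2r^2v^2)$ and $L_2=r^{-1}\partial_2$. With ${\cal K}=\sigma^1(\sigma^2\partial_2+\sigma^3B^{-1}\partial_3)$, Eq.~(\ref{Dirac}) becomes
\begin{equation}
v\,\partial_1f=\frac{E^2-1}{r}\,{\cal K}f+\frac{2M}{r^2}\left({\cal K}+\frac E4\right)f .
\end{equation}
Since $v=\pm(E^2-1+2M/r)^{1/2}$ is not rational, the functions $v$, $r^{-1}$ and $r^{-2}$ are linearly independent. For $f\neq0$ the equation is therefore equivalent to
\begin{equation}\label{rad}
E=1,\qquad \partial_1f=0,\qquad {\cal K}f=-\tfrac14f .
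\end{equation}
Up to a constant, the phase is the ingoing or outgoing Painlev\'e-Gullstrand time,
\begin{equation}\label{PG}
\tau=t\pm\int\sqrt{\frac{2M}{r}}\;\frac{dr}{F}.
\end{equation}

Its wave fronts are Euclidean, with $r=|\bm x|$. Their Cartesian triad differs from ours by a rotation depending only on the angles, so it too is parallel along the rays. In this triad Eq.~(\ref{Dirac}) is the flat equation $\bm\sigma\cdot\bm\nabla\phi=0$ for the upper components $\phi$ of $a$. Since $J\propto r^{3/2}$, the solutions of Eq.~(\ref{rad}) are precisely
\begin{equation}\label{sol}
\psi=\begin{pmatrix}\phi\\0\end{pmatrix}e^{-i\mu\tau},\qquad
\partial_\tau\phi=0,\qquad r\,\partial_r\phi=-\tfrac34\,\phi,\qquad \bm\sigma\cdot\bm\nabla\phi=0,
\end{equation}
in the coordinates $(\tau,\bm x)$. They can be checked directly in the form of the Dirac equation given by Lasenby \textit{et al.} \cite{Las},
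\[
i\left(\gamma^0\partial_\tau+\bm\gamma\cdot\bm\nabla\right)\psi+i\gamma^0v\left(\partial_r+\frac3{4r}\right)\psi=\mu\psi .
\]
One example is $\phi=(x^1+ix^2)^{-3/4}\,(1,0)^T$. Another is $\phi=\bm\sigma\cdot\bm\nabla\,[r^{1/4}P_{1/4}(\cos\theta)]\,\phi_0$, with $P_{1/4}$ a Legendre function and $\phi_0$ constant. The second is single valued and smooth away from one half-line.

No solution is regular on a whole sphere. The components of $\phi$ are harmonic and homogeneous of degree $-3/4$, so $\nabla_S^2\phi=\frac3{16}\phi$. The Laplacian of the sphere has no positive eigenvalue.

\section{Arbitrary phases in the Schwarzschild metric}\label{s4}

For a general phase, $E$ and $\ell$ vary from ray to ray. We now show that an exact wave of this kind produces another one in which they are constant.

\subsection{Continuation around a closed path}

The radial velocity cannot vanish on an open set. If it did, $\tau$ would be independent of $r$, and so would $E$ and $\ell$, in contradiction with Eq.~(\ref{v}). It suffices to work on small open sets where $v\ne0$ and where either $\ell>0$ or $\ell\equiv0$, since their union is dense.

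Represent a point of the sphere by a unit vector $\bm n$. The rays are
\begin{equation}\label{rays}
t=t_0+T(r;E,\ell),\qquad \bm n=\bm n_0\cos\Theta(r;E,\ell)+\bm m_0\sin\Theta(r;E,\ell).
\end{equation}
Here $\bm m_0$ is a unit vector orthogonal to $\bm n_0$, chosen freely if $\ell\equiv0$. Marck's triad is defined on each ray, with $\partial_\theta$ replaced by $\partial\bm n/\partial\Theta$ and with $e_3$ normal to the orbital plane. Decompose $f=\sum_sf_s$ by the spin projection $s$ on this normal. In the frame $(u,\tilde e_1,\tilde e_2,e_3)$ the amplitude is $J^{-1/2}\sum_se^{is\chi}f_s$, where $J$ is, up to sign, $r^2v$ times the Jacobian of $y\mapsto(t,\bm n)$ at fixed $r$. The wave is thus described by the \textit{data} $(t_0,E,\ell,\bm n_0,\bm m_0,f_s)$, which are functions of $y$.

Write the conditions of Section~\ref{s2} in this frame and in the coordinates $(r,y)$, and multiply by a power of $J$ to clear denominators. They become polynomial identities in $e^{\pm i\Theta}$, $e^{\pm i\chi/2}$, the data, and the $y$ derivatives of the data and of $T,\Theta,\chi$. The coefficients are rational in $r,v,\lambda$. These identities make sense for complex $t_0$, and they are preserved under smooth limits of the data. They are also preserved when we add a constant to $t_0$, multiply $f$ by a constant, or relabel the rays.

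Let $C$ be a closed path in the complex $r$ plane, based at $r_0$ and avoiding the singular points, along which $v$ and $\lambda$ return to their initial values. The same path serves for all nearby rays. Continuation around $C$ adds periods $T_*,\Theta_*,\chi_*$, which are functions of $(E,\ell)$, to the integrals in Eq.~(\ref{ints}). We shall use paths for which $\Theta_*$ is real. After $n$ circuits we learn that the identities also hold for the new data
\begin{equation}\label{mono}
t_0\to t_0+nT_*,\qquad \bm n_0+i\bm m_0\to e^{-in\Theta_*}(\bm n_0+i\bm m_0),\qquad f_s\to e^{isn\chi_*}f_s .
\end{equation}

\subsection{The limit of many circuits}

Let $I$ denote $E$ or $\ell$. Suppose that $dI\ne0$, and that on our family of rays the periods depend only on $I$. Take $I$ as one ray label and call the other two $y'$. Choose a base ray, with $I=I_0$, such that each $f_s$ is either nonzero on it or identically zero near it. Such rays are dense.

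In Eq.~(\ref{mono}) introduce the label $Y$ by $I=I_0+Y/n$, and subtract the constant $nT_*(I_0)$ from $t_0$. Divide $f$ by the largest of the numbers $|e^{isn\chi_*(I_0)}|$ among those $s$ with $f_s\neq0$. There is a sequence $n\to\infty$ along which $e^{in\Theta_*(I_0)}\to1$ and the normalized factors $e^{isn\chi_*(I_0)}$ have limits $c_s$, not all zero. Along it the data converge, with all derivatives, to
\begin{equation}\label{limit}
t_0+T_*'Y,\qquad e^{-i\Theta_*'Y}(\bm n_0+i\bm m_0),\qquad c_s\,e^{is\chi_*'Y}f_s .
\end{equation}
A prime on a period denotes $d/dI$ at $I_0$, and all the original data, including $E$ and $\ell$, are evaluated at $(I_0,y')$. These data satisfy the exactness identities. They have a nonzero amplitude and a constant value of $I$. We apply the construction twice.

\medskip\noindent\textit{Fixing the energy.} Suppose $dE\neq0$. Take $I=E$ with $I_0\ne1$, and let $C$ go once around a large circle. The residues at infinity give $\Theta_*=\chi_*=0$ and
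\begin{equation}
T_*=\frac{2\pi iME\,(2E^2-3)}{(E^2-1)^{3/2}},\qquad T_*'=\frac{6\pi iM}{(E^2-1)^{5/2}}\neq0 .
\end{equation}
In Eq.~(\ref{limit}) only $t_0$ then depends on $Y$. The identities are homogeneous in the constant $\partial_Yt_0=T_*'$, because they are covariant under rescaling of $Y$. We may therefore replace $T_*'$ by $1$. The result is a real family of rays, obtained by translating in time the original rays with $E=I_0$.

\medskip\noindent\textit{Fixing the angular momentum.} Suppose that $E$ is constant, $\ell>0$ and $d\ell\ne0$, and take $I=\ell$. The values of $\Theta_*$ are periods of $d\xi/\sqrt Q$. With $\xi=\eta/\ell$,
\[
\ell^3Q=2M\eta^3-\ell\,\eta^2+2M\eta+\ell\,(E^2-1).
\]
This cubic has simple roots at $\ell=0$. Its roots are thus simple for all but finitely many complex $\ell$, and every period is $O(\ell^{1/2})$ as $\ell\to0$.

Choose a real value of $\ell$ in our family at which the roots are simple. The period lattice is invariant under conjugation, so it contains a nonzero real period, which stays real for nearby real $(E,\ell)$. Let $C$ realize this period, and traverse it twice if that is needed to restore $\lambda$. The function $\Theta_*(\ell)$ cannot be constant on an interval, since continuation to $\ell=0$ would make the constant zero. We can therefore choose $I_0$ with $\Theta_*'\ne0$. Moreover
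\[
\frac{\partial T_*}{\partial\ell}=\oint\frac{E\ell\,dr}{r^2v^3}=-\frac{\partial\Theta_*}{\partial E}
\]
is real. Eq.~(\ref{limit}) again describes a real family. It is obtained from the original rays with $\ell=I_0$ by rotating each in its own plane and translating it in time.

\medskip
It remains to check that each new family comes from a phase. The rays of a phase form a Lagrangian submanifold of the symplectic space of timelike geodesics. Conversely, a Lagrangian family defines a phase away from its focal points, which are isolated on each ray. In both steps the new family is swept out from the surface $I=I_0$ of the old one by a Hamiltonian flow. The Hamiltonian is proportional to $E$ in the first step, and to $\ell$ plus a multiple of $E$ in the second. It is constant on that surface, so the symplectic form vanishes on the new family. Its derivative along $\partial/\partial I$ is nonzero, so its flow is not tangent to the old Lagrangian family. The new family is therefore three dimensional and Lagrangian, and it carries an exact wave on some open set.

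\subsection{The exact waves}

If an exact wave had $\ell>0$ anywhere, at most two steps would produce one with constant $E$ and constant $\ell>0$. Section~\ref{s3} excludes this, so $\ell\equiv0$. If it had $E\neq1$ anywhere, at most one step would produce a radial wave with constant $E\ne1$, which is also excluded. The original wave thus has $\ell\equiv0$ and $E\equiv1$, and Section~\ref{s3} applies to it directly. We have proved our first main result.

\begin{theorem}\label{T1}
On a connected open subset of the Schwarzschild exterior with $M>0$ there is no exact massive wave of spin $0$ or spin $1$, whatever the phase. The exact waves of spin $1/2$ are precisely those given by Eqs.~(\ref{PG}) and (\ref{sol}). None of them is defined on a set containing a whole sphere of constant $t$ and $r$.
\end{theorem}

\section{The phase of a particle emitted from an event}\label{s5}

We now take any four dimensional Einstein spacetime, that is, a vacuum solution with cosmological constant $\Lambda$. Call an event $p$ a \textit{source} if there is an exact Dirac wave whose phase is the geodesic proper time from $p$. The wave need only exist for $0<\tau<\epsilon$ and for some open set of initial velocities, however small. We use two-spinors as in \cite{PR}, and $\Psi_{ABCD}$ is the Weyl spinor.

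\subsection{Expansion about the source}

Choose a normalized dyad $o^A,\iota^A$ at $p$. Label the initial velocities by $y=(y^1,y^2,z)$ with $z>0$, where
\begin{equation}\label{half}
u=\frac xz,\qquad x^{AA'}=\frac{\pi^A\bar\pi^{A'}+z^2\,\iota^A\bar\iota^{A'}}{\sqrt2},\qquad
\pi^A=o^A+w\,\iota^A,\qquad w=y^1+iy^2 .
\end{equation}
These are half-space coordinates on the unit mass shell, and $z=0$ corresponds to the light cone. The vectors $z\,\partial_ku$ are orthonormal, and we take them as the initial values of the parallel triad.

The coordinate vectors are Jacobi fields, $\partial_j=z^{-1}X_{kj}\,e_k$, with
\begin{equation}\label{Jac}
\ddot X=KX,\qquad X(0)=0,\qquad\dot X(0)=1,\qquad K_{jk}=R(e_j,u,e_k,u).
\end{equation}
This fixes our sign for the curvature tensor $R$. Put $b=\tau X^{-1}$, so that $e_k=(z/\tau)\,b_{jk}\,\partial_j$, and put $h=z^{1/2}f$. Eq.~(\ref{Dirac}) becomes
\begin{equation}\label{hb}
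\sigma^k\left(b_{jk}\,\partial_j+\tfrac12(\partial_jb_{jk})\right)h+i\hat Wh=0,
\end{equation}
where $\hat W=\tau W/z$ is the quantity $W$ formed from the triad $b_{jk}\partial_j$.

From Eq.~(\ref{Jac}), $b=1-\frac16\tau^2K(0)-\frac1{12}\tau^3\dot K(0)+O(\tau^4)$. The part of $\hat W$ linear in $b-1$ is proportional to $\epsilon^{ljk}\partial_lb_{jk}$. Since $K$ is symmetric, $\hat W=O(\tau^4)$. Define the polynomial matrices
\[
R^{(2)}_{jk}=R(\partial_jx,x,\partial_kx,x),\qquad R^{(3)}_{jk}=(\nabla_xR)(\partial_jx,x,\partial_kx,x),
\]
so that $K(0)=z^{-2}R^{(2)}$ and $\dot K(0)=z^{-3}R^{(3)}$. The orders $\tau^0$, $\tau^2$ and $\tau^3$ of Eq.~(\ref{hb}) are
\begin{eqnarray}
\sigma^k\partial_kh&=&0,\label{h0}\\
\sigma^k\left(R^{(n)}_{jk}\,\partial_j+\tfrac12\bigl(\partial_jR^{(n)}_{jk}\bigr)-\frac{n}{2z}R^{(n)}_{zk}\right)h&=&0,\qquad n=2,3.\label{hn}
\end{eqnarray}
Because $\partial_zx$ is divisible by $z$, all the coefficients are polynomials.

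\subsection{Continuation to the light cone}

At $z=0$ the bivector $\partial_{\bar w}x\wedge x$ corresponds to a multiple of the spinor $\pi^A\pi^B$ and has no primed part. The unprimed part of $(\partial x/\partial z^2)\wedge x$ is the same multiple of $\pi^{(A}\iota^{B)}$. The curvature of an Einstein space does not mix primed and unprimed parts. The term in $\Lambda$ drops out, because both spinors are orthogonal to $\pi^A\pi^B$. Hence $P_n\equiv R^{(n)}_{\bar w\bar w}|_{z=0}$ is given, up to nonzero constant factors, by
\begin{equation}
P_2\propto\Psi_{ABCD}\,\pi^A\pi^B\pi^C\pi^D,\qquad
P_3\propto\nabla_{EE'}\Psi_{ABCD}\,\pi^A\pi^B\pi^C\pi^D\pi^E\bar\pi^{E'} .
\end{equation}
By the Bianchi identity, $\nabla_{EE'}\Psi_{ABCD}$ is symmetric in its five unprimed indices. Replacing one $\pi$ by $\iota$ in $P_n$ therefore gives $\partial_wP_n/(n+2)$, and
\begin{equation}\label{bdy}
R^{(n)}_{z\bar w}=\frac{2z}{n+2}\,\partial_wP_n+O(z^3),\qquad R^{(n)}_{w\bar w}=O(z^2),\qquad R^{(n)}_{zz}=O(z^2).
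\end{equation}

Suppose $\Psi\ne0$ at $p$. At a real point with $z=0$ and $P_2\ne0$, the matrix $R^{(2)}$ has the distinct eigenvalues $0$ and $\pm2|P_2|$. By the lemma of Appendix~\ref{appA}, $h$ continues analytically to a neighborhood of this point. The continued spinor is nonzero and still satisfies Eqs.~(\ref{h0}) and (\ref{hn}). Its restriction to $z=0$ is not identically zero, since Eq.~(\ref{h0}) determines all $z$ derivatives from that restriction.

Write $h=(h_1,h_2)^T$, and recall that
\begin{equation}\label{sig}
\sigma^kV_k=\begin{pmatrix}V_z&2V_w\\2V_{\bar w}&-V_z\end{pmatrix}.
\end{equation}
By Eq.~(\ref{bdy}), the diagonal entries of the operator in Eq.~(\ref{hn}) vanish at $z=0$. The lower left entry gives
\begin{equation}\label{cone}
\left(2P_n\,\partial_w+\frac{3}{n+2}\,(\partial_wP_n)\right)h_1=0,\qquad n=2,3,
\end{equation}
where the coefficient arises as $1+(1-n)/(n+2)$. The upper right entry gives the same equations for $\bar h_2$. One of the two components is nonzero on an open set, and eliminating it yields the polynomial identity
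\begin{equation}\label{key}
5P_3\,\partial_wP_2=4P_2\,\partial_wP_3 .
\end{equation}
It holds trivially if $\Psi=0$, and so it holds at every source, for every dyad.

Suppose that $\Psi$ and $\nabla\Psi$ are both nonzero, and choose the dyad so that $P_2$ has degree four. Eq.~(\ref{key}) says that $P_3^4/P_2^5$ is independent of $w$. A root of $P_2$ of multiplicity $d$ is then a root of $P_3$ of multiplicity $5d/4$, which forces $d=4$. Thus Eq.~(\ref{key}) leaves three possibilities: $\Psi=0$, or $\nabla\Psi=0$, or
\begin{equation}\label{N}
\Psi_{ABCD}=\kappa_A\kappa_B\kappa_C\kappa_D,\qquad
\nabla_{EE'}\Psi_{ABCD}=\kappa_A\kappa_B\kappa_C\kappa_D\kappa_E\,\nu_{E'}
\end{equation}
for some spinors $\kappa$ and $\nu$.

\subsection{The allowed metrics}

Assume that the sources are dense. By continuity Eq.~(\ref{key}) holds at every event. Each event of a dense open set has a neighborhood of one of the following three kinds.

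(i) The Weyl spinor vanishes throughout. The metric then has constant curvature.

(ii) The Weyl spinor is nonzero and has at least two distinct principal null directions throughout. Then $\nabla\Psi=0$, so these directions are parallel, and two of them span a parallel field of timelike planes. A metric with a parallel nondegenerate field of planes is locally a product \cite{Wu}. The Einstein equations make both factors surfaces of the same constant curvature. This is the Nariai or anti-Nariai metric.

(iii) The Weyl spinor is of type N throughout. Eq.~(\ref{N}) then holds, possibly with $\nu=0$. Contracting its second part with $\kappa^A$ gives $\kappa^A\nabla\kappa_A=0$, so $\nabla\kappa_A=\alpha\,\kappa_A$ for a one-form $\alpha$. The curvature therefore acts on $\kappa_C$ as multiplication by $d\alpha$. On the other hand $\Psi_{ABCD}\kappa^D=0$, so the only term left in the spinor Ricci identity \cite{PR} is a nonzero multiple of $\Lambda\,\kappa_{(A}\epsilon_{B)C}$. Contraction with $\kappa^C$ gives $\Lambda=0$, and then $d\alpha=0$. A multiple of $\kappa$ is thus parallel.

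A vacuum metric with a parallel null vector has the local Brinkmann form \cite{ES}
\begin{equation}\label{pp}
ds^2=dU\,dV-d\zeta\,d\bar\zeta+H(U,\zeta,\bar\zeta)\,dU^2,\qquad \partial_\zeta\partial_{\bar\zeta}H=0 .
\end{equation}
Its curvature is measured by $G=-\partial_\zeta^2H$, which is holomorphic in $\zeta$. In Appendix~\ref{appB} we carry Eq.~(\ref{hb}) to fifth order and show that, at a source with $G\ne0$,
\begin{equation}\label{plane}
\partial_\zeta G=0 .
\end{equation}
By density this holds throughout the neighborhood. Then $H$ is quadratic in $\zeta,\bar\zeta$, and the metric is a plane wave.

\subsection{Exact waves in the allowed metrics}

Conversely, every event of these metrics is a source. In constant curvature $b$ is a function of $\tau$ times the unit matrix, so every solution of Eq.~(\ref{h0}) solves Eq.~(\ref{hb}). In a plane wave every constant $h$ is a solution, as Appendix~\ref{appB} shows.

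For the products, use geodesic polar coordinates about $p$ in each factor, with radii $s_1=\tau\cosh y^1$ and $s_2=\tau\sinh y^1$. The metric becomes
\begin{equation}
ds^2=d\tau^2-\tau^2(dy^1)^2-A_1(s_1)^2(dy^2)^2-A_2(s_2)^2(dy^3)^2 .
\end{equation}
It is diagonal, so the normalized coordinate triad is parallel along the rays and $W=0$. Each $q_{jj}$ is independent of $y^j$, so $L_k=e_k$. Every constant $f$ therefore solves Eq.~(\ref{Dirac}). This completes the proof of our second main result.

\begin{theorem}\label{T2}
In a four dimensional Einstein spacetime, every source satisfies $\Psi=0$, $\nabla\Psi=0$ or Eq.~(\ref{N}). The sources are dense if and only if each event of a dense open set has a neighborhood isometric to part of a space of constant curvature, a Nariai or anti-Nariai space, or a vacuum plane wave.
\end{theorem}

The Kerr metric with $M>0$ and rotation parameter $a_K$ is of type D. Its invariant $\Psi_{ABCD}\Psi^{ABCD}=6M^2(r-ia_K\cos\theta)^{-6}$ has a nonzero gradient everywhere outside the horizon. No event of the Kerr exterior is therefore a source.

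\section{Conclusion}\label{s6}

The distinction between spins proposed in \cite{AEN} survives in the Schwarzschild field in a very restricted form. The Dirac equation is the only one of the three massive equations that has exact waves. These waves move radially at the escape velocity and cannot cover all directions. For every other family of geodesics, including the relativistic radial ones used for neutrino oscillations, the leading WKB wave function needs corrections. Its use as an approximation is not affected.

The order of the wave equation does not decide exactness. The Dirac wave from an event is never exact outside a Kerr black hole. In a plane wave, on the other hand, $J$ depends only on $U$ (Appendix~\ref{appB}), so $a=J^{-1/2}$ satisfies $\Box a=0$ and the second order Klein-Gordon equation is solved exactly.

We have not treated arbitrary phases in the Kerr metric, or the analogue of Theorem~\ref{T2} for spin $0$ and $1$. The classification in the presence of matter also remains open.

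\appendix
\numberwithin{equation}{section}

\section{Lemma: continuation of the amplitude}\label{appA}

\textit{Let $h$ satisfy Eq.~(\ref{h0}) and the case $n=2$ of Eq.~(\ref{hn}) on an open subset of $\mathbb R^3$. Let ${\cal O}\subset\mathbb C^3$ be the set where $R^{(2)}$ has three distinct eigenvalues. Then $h$ can be continued analytically to any point of ${\cal O}$.}

\medskip
If ${\cal O}$ is not empty, it is the complement of the zero set of a nonzero polynomial, so it is connected and dense. By Eq.~(\ref{h0}), $h$ is harmonic. It therefore extends holomorphically to a complex neighborhood, which meets ${\cal O}$.

Differentiate both equations once. This gives a linear system for the second derivatives $h_{jk}=h_{kj}$, with a right hand side linear in $h$ and $\partial h$. We claim that the homogeneous system has only the zero solution at each point of ${\cal O}$.

Diagonalize $R^{(2)}$ at that point by a complex rotation, and call its eigenvalues $\varepsilon_j$. The rotated Pauli matrices obey the same algebra, and the homogeneous system is
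\begin{equation}
\sum_j\sigma^jh_{jk}=0,\qquad \sum_j\varepsilon_j\,\sigma^jh_{jk}=0 .
\end{equation}
Let $d_1=\varepsilon_2-\varepsilon_3$, and define $d_2,d_3$ cyclically. All three are nonzero. For each $k$ the two equations say that $\sigma^jh_{jk}/d_j$ (no sum) is independent of $j$. Write its value as $d_k\sigma^kp_k$, so that
\begin{equation}
h_{jk}=d_jd_k\,\sigma^j\sigma^kp_k\qquad\mbox{(no sums)}.
\end{equation}
Symmetry in $j,k$ and anticommutation give $p_j=-p_k$ whenever $j\neq k$. With three indices this forces all $p_k=0$, which proves the claim.

The system thus has a holomorphic left inverse on a small ball about each point of ${\cal O}$. On that ball the vector $(h,\partial h)$ obeys a linear system $d(h,\partial h)=\Gamma\,(h,\partial h)$ with a holomorphic matrix of one-forms $\Gamma$. A solution given near one point of the ball extends to the whole ball by integration along straight segments. By the identity theorem the extension still solves the original equations. Covering a path in ${\cal O}$ by finitely many such balls proves the lemma.

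\section{Proof of Eq.~(\ref{plane})}\label{appB}

In the metric of Eq.~(\ref{pp}), take $U=0$ at $p$ and choose $\iota^A\bar\iota^{A'}$ along the parallel vector $\partial_V$. We can use the remaining freedom in the dyad, and exchange $\zeta$ with $\bar\zeta$ if necessary, so that the ray with labels $(w,z)$ has $U=\tau/z$ and initial slope $d\zeta/dU=w$. With a prime denoting $d/dU$, its transverse motion obeys $\bar\zeta''=-\partial_\zeta H$. Hence $\zeta$ depends only on $U,w,\bar w$.

By Eq.~(\ref{half}), $u+e_3$ is proportional to $\partial_V$ at $p$, and therefore along the whole ray. The curvature annihilates $\partial_V$, so $K_{3k}=0$. The vectors $e_1,e_2$ agree, up to multiples of $\partial_V$, with the transverse Cartesian coordinate vectors. It follows that $b$ is block diagonal with $b_{33}=1$. In the complex basis its transverse block is $UZ^{-1}$, where
\begin{equation}\label{Z}
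Z=\frac{\partial(\zeta,\bar\zeta)}{\partial(w,\bar w)},\qquad Z''={\cal G}Z,\qquad
{\cal G}=\begin{pmatrix}0&\bar G\\G&0\end{pmatrix}.
\end{equation}
This block depends on $z$ only through $U$. Hence $\hat W$ is proportional to the Wronskian $X^T\dot X-\dot X^TX$, which vanishes by Eq.~(\ref{Jac}).

Let $\Delta=\det b$, so that $J=U^3/\Delta$. The vector field $U\partial_\zeta$ preserves the transverse area element, which is $U^2\Delta^{-1}dy^1dy^2$. Its divergence in the coordinates $y$ is therefore $U\partial_\zeta\ln\Delta$. Subtract Eq.~(\ref{h0}) from Eq.~(\ref{hb}) and use Eq.~(\ref{sig}). Both $\eta=h_2$ and $\eta=\bar h_1$ must satisfy
\begin{equation}\label{eta}
(U\partial_\zeta-\partial_w)\,\eta+\tfrac12\,\eta\;U\partial_\zeta\ln\Delta=0
\end{equation}
for all small $U>0$. Together with Eq.~(\ref{h0}), these conditions are also sufficient. In a plane wave $\Delta$ depends only on $U$, so every constant $h$ is a solution.

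In general, Eq.~(\ref{Z}) gives
\[
\frac ZU=1+\left[\frac{U^2}{6}\,{\cal G}+\frac{U^3}{12}\,{\cal G}'+\cdots\right]
+\frac{U^4}{120}\,{\cal G}^2+\frac{U^5}{360}\left(2{\cal G}'{\cal G}+{\cal G}{\cal G}'\right)+O(U^6).
\]
The bracket collects the terms linear in ${\cal G}$, which are off-diagonal, and all coefficients are evaluated at $p$. Inverting, and taking the trace of the logarithm, we find
\begin{eqnarray}
U\partial_\zeta&=&\left(1+\frac{7U^4}{360}\,|G|^2+O(U^5)\right)\partial_w-\left(\frac{U^2}{6}\,G+O(U^3)\right)\partial_{\bar w},\\
\ln\Delta&=&\frac{U^4}{90}\,|G|^2+\frac{U^5}{180}\left(\partial_U+w\,\partial_\zeta+\bar w\,\partial_{\bar\zeta}\right)|G|^2+O(U^6).
\end{eqnarray}

Suppose $G\neq0$ at $p$. The order $U^2$ of Eq.~(\ref{eta}) gives $\partial_{\bar w}\eta=0$. The $U^4$ term of $\ln\Delta$ is independent of $w$, so the order $U^4$ gives $\partial_w\eta=0$. The order $U^5$ then reads
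\begin{equation}
\frac1{360}\,\eta\;\bar G\,\partial_\zeta G=0 .
\end{equation}
At least one of $h_2$ and $\bar h_1$ is nonzero. Hence $\partial_\zeta G=0$ at $p$, which is Eq.~(\ref{plane}).

\end{document}
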